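\documentclass[letterpaper]{amsart}
\usepackage{fullpage,mathtools,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\p}{\mathfrak p}
\newcommand{\OF}{{\mathfrak o}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\GSp}{{\rm GSp}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\HH}{\mathcal H}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\EE}{\mathcal E}
\newcommand{\XX}{\mathcal X}
\newcommand{\Ap}{\mathcal A}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}
\title{Generators and relations for paramodular Hecke algebras in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Johnson-Leung, Parker, and Roberts found a presentation of the graded paramodular Hecke algebra of $\GSp(4)$ of prime level. We give a finite presentation over $\Z$ for every paramodular group of prime level in $\GSp(2n)$, based on an explicit set of double cosets that is a basis over the center. For polarization type $(1,\dots,1,p)$ we show that $3n-2$ elements of degrees one and two generate, and we write all the relations in closed form. For general types we prove that generators of unbounded degree are needed. We also prove that the Hecke series is always rational, with the spin polynomial as a denominator.
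\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field, $\OF$ its ring of integers, $\p=(\varpi)$ the maximal ideal, and $q$ the order of $\OF/\p$. For $0\le b\le n$, the group $\GSp(4,F)$ and its higher analogues $\GSp(2n,F)$ have a paramodular subgroup $K$ of polarization type $(1,\dots,1,\varpi,\dots,\varpi)$, with $\varpi$ repeated $b$ times. Up to conjugacy these are all the maximal parahoric subgroups. This paper concerns the graded $\Z$-algebra $\HH$ spanned by the double cosets of $K$ in the semigroup $\Delta$ of \eqref{delta}. If $b=0$ or $b=n$, then $\HH$ is a polynomial ring \cite{Sa}. For $n=2$ and $b=1$, Johnson-Leung, Parker, and Roberts \cite{JPR1} presented $\HH$ by four generators, of degrees $1$ and $2$, and seven relations; generators of a quotient of this algebra had been found in \cite{GK}. For $n>2$ and $0<b<n$ we know of no earlier presentation. There the algebra is non-commutative \cite{APV}, and B\"ocherer and Schulze-Pillot \cite{BSP}, who classified the double cosets in the symplectic group, left its structure open.

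We prove three results on generators and relations. First, for all $n$ and $b$, we exhibit $\binom nb^2$ double cosets, of degree at most $4\min(b,n-b)$, that form a basis of $\HH$ over its center. This gives a finite presentation over $\Z$ that is uniform in $q$ (Theorems \ref{basisthm} and \ref{generalthm}). Second, for $b=1$ or $b=n-1$ and every $n\ge2$, we show that $\HH$ is generated by two elements of degree $1$ and $3n-4$ elements of degree $2$, and we give a complete set of relations in closed form (Theorem \ref{closedthm}). The algebra of \cite{JPR1} is the case $n=2$. Third, one might hope that degrees $1$ and $2$ always suffice. They do not: minimal generators occur in any prescribed degree once $\min(b,n-b)$ is large (Theorem \ref{unboundedthm}). For $2\le b\le n-2$ the coefficients of our relations are quotients of explicit determinants, and we do not have a simpler expression for them.

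We also consider the generating series of the elements $T(q^k)$, where $T(q^k)$ denotes the sum of the double cosets of degree $k$. Its rationality is due to Andrianov \cite{An} for $b=0$, and was recently proved for $n=2$, $b=1$, with an explicit numerator, in \cite{JPR2}. Theorem \ref{rationalthm} proves rationality for all $n$ and $b$, with a central denominator of degree $2^n$.

Our main tool is a matrix-valued Satake transform, built from the usual triangularity argument and intertwining operators \cite{Sa,Ca,HKP}. The center has the form expected from Bernstein's theorem (see \cite{HKP}, and \cite{CHS} for integral central elements at parahoric level). The basis over the center is modeled on the descent bases of Garsia and Stanton \cite{GaS}. The construction for $b=1$ is related to the algebra generated by two companion matrices \cite{GuS} and to the ring of a binary form \cite{Wo}, and the vector $\phi$ used there was suggested by the Bethe vectors of the open six-vertex model \cite{Sk}. The proofs use only standard facts about buildings.

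\section{Definitions and Notation}

Fix $n\ge1$ and $0\le b\le n$. Let $v$ be the normalized valuation of $F$. Let $G=\GSp(2n,F)$ be the similitude group of $\begin{bsmallmatrix}&1_n\\-1_n&\end{bsmallmatrix}$, with multiplier $\nu$, and let $e_1,\dots,e_{2n}$ be the standard basis of $F^{2n}$. For $p\in\Z^n$ and $j\in\Z$, let $L(p,j)$ be the chain of lattices
\begin{equation}\label{chain}
L(p,j)_i=\bigoplus_{s=1}^n\Bigl(\p^{\lceil(i+j-p_s)/2\rceil}e_s\oplus\p^{\lceil(i+j+p_s)/2\rceil}e_{n+s}\Bigr),\qquad i\in\Z.
\end{equation}
Inclusions of chains, and the action of $G$ on chains, are taken term by term. Put $\varepsilon^0=(1^b,0^{n-b})$ and $L^0=L(\varepsilon^0,0)$, and define
\begin{equation}\label{delta}
\Delta=\{g\in G:gL^0\subset L^0\},\qquad K=\{g\in G:gL^0=L^0\}.
\end{equation}
For $n=2$ and $b=1$ these are the semigroup and group of \cite{JPR1}. We let $\HH=\oplus_{k\ge0}\HH_k$ be the Hecke ring of $(K,\Delta)$ in the sense of Sect.~3.1 of \cite{Sh}, graded by $v(\nu(g))$. Let $\XX=GL^0\cong G/K$. Then $\HH$ acts on $\Z[\XX]$ on the right, commuting with $G$: if $KhK=\sqcup h_iK$, then $gL^0\cdot KhK=\sum gh_iL^0$. Shifting the index $i$ by one shows that $b$ and $n-b$ give isomorphic graded rings.

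Let $\EE$ be the set of vectors in $\{0,1\}^n=(\Z/2)^n$ with $b$ entries equal to $1$. To add an integer to a vector means to add it to each entry. Let $W$ be the group of signed permutations. Its generators $w_1,\dots,w_{n-1}$ are the adjacent transpositions, and $w_n$ is the last sign change. A vector $\lambda\in\R^n$ is \emph{dominant} if $\lambda_1\ge\dots\ge\lambda_n\ge0$, and $\mathfrak S_\lambda$ denotes its stabilizer in the symmetric group. We order $\R^n$ and $\EE$ lexicographically. Let $U$ be the maximal unipotent subgroup of $G$ that preserves the flag defined by $e_1,\dots,e_n$.

We recall some facts from \cite{BT}. A chain in $\XX$ amounts to a vertex of the building of $G$ together with an integer $j$. The chain $L(p,j)$ lies over the vertex $p$ of the standard apartment $\Ap=\R^n$, and it is in $\XX$ exactly when its \emph{parity} $p+j\bmod2$ is in $\EE$. The roots are $\pm p_r\pm p_s$ and $\pm2p_s$, and the root element $u_\alpha(c)$ fixes $p$ if and only if $2v(c)+\alpha(p)\ge0$. The element $\diag(\varpi^{a_1},\dots,\varpi^{a_n},\varpi^{k-a_1},\dots,\varpi^{k-a_n})$ sends $L(p,j)$ to $L(p+k-2a,j+k)$. Each $U$-orbit in the building meets $\Ap$ exactly once, and the resulting retraction $\rho$ onto $\Ap$ agrees on each closed chamber with an element of $U$. An element of $U$ that fixes $p\in\Ap$ fixes $p+\lambda$ for all dominant $\lambda$.

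By the Bruhat decomposition, every pair in $\XX\times\XX$ is $G$-equivalent to some $(L(p,j),L(p+\lambda,j+k))$. If $\varepsilon$ is the parity of the first chain, then $k$ and the $W$-orbit of $(\varepsilon,\lambda)$ are a complete set of invariants. By \eqref{chain}, the first chain contains the second if and only if $|\lambda_s|\le k$ for all $s$. Hence $\HH_k$ has a basis of double cosets
\begin{equation}\label{cosets}
T(\varepsilon,\lambda,k),\qquad \lambda\in\Z^n\text{ dominant},\quad\lambda_1\le k,\quad\varepsilon\in\EE,\quad\varepsilon+\lambda+k\in\EE,
\end{equation}
where $\varepsilon$ is taken modulo $\mathfrak S_\lambda$. We call such a triple \emph{reduced} if $\varepsilon_s\ge\varepsilon_{s+1}$ whenever $\lambda_s=\lambda_{s+1}$. Each double coset has exactly one reduced triple.

Let $t,x_1,\dots,x_n$ be indeterminates, put $y_s=q^{-(n+1-s)/2}x_s$, and let $W$ act by permuting and inverting the $y_s$. For $h\in\HH_k$ and $L(p,j)$ of parity $\varepsilon$, let $h(\varepsilon,\mu)\in\Z$ be the coefficient of $L(p+\mu,j+k)$ in $\rho(L(p,j)\cdot h)$. This is well defined because the diagonal torus normalizes $U$. With $\mathbf 1_{\varepsilon,\eta}$ denoting the matrix units, define the $\EE\times\EE$ matrix
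\begin{equation}
\hat h=t^k\sum_{\varepsilon,\mu}h(\varepsilon,\mu)\,x^\mu\,\mathbf 1_{\varepsilon,\,\varepsilon+\mu+k}.
\end{equation}
It describes the action of $h$ on $\Z[U\backslash\XX]$, so $h\mapsto\hat h$ is a ring homomorphism. The \emph{leading term} of a nonzero matrix $\sum_\mu x^\mu C_\mu$ is its nonzero term with the largest $\mu$.

\section{The structure of \texorpdfstring{$\HH$}{H}}

In this section $n$ and $b$ are arbitrary. We first compute the matrix of a double coset and characterize the matrices $\hat h$. We then construct a basis of $\HH$ over its center and deduce a presentation.

Let $T=T(\varepsilon,\lambda,k)$. Fix $L(p,j)$ of parity $\varepsilon'\in\EE$ and a chamber $\mathfrak c$ of $\Ap$ with vertex $p$. For each $\mu'$ with $(\varepsilon',\mu')\in W(\varepsilon,\lambda)$, choose a shortest gallery from $\mathfrak c$ to a chamber with vertex $p+\mu'$. A \emph{folding} of this gallery is a gallery in $\Ap$ that starts at $\mathfrak c$ and has the same sequence of panel types. At each step it either crosses the panel or stays in place, and it may stay only when it is on the negative side of the wall. Its \emph{end} is the vertex of its last chamber having the type of $p+\mu'$. The following is the usual alcove walk formula; compare \cite{PRS}.

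\begin{lemma}\label{gallerylemma}
We have $T(\varepsilon',\mu)=\sum q^a(q-1)^c$. The sum is over all foldings of the chosen galleries with end $p+\mu$, $a$ is the number of crossings from the positive to the negative side, and $c$ is the number of stays.
\end{lemma}
\begin{proof}
The chains occurring in $L(p,j)\cdot T$ form one orbit of the Iwahori subgroup of $\mathfrak c$ for each $\mu'$. This orbit is in bijection with the galleries in the building that start at $\mathfrak c$, have the chosen type, and never stay in place. Of the $q+1$ chambers containing a panel, $\rho$ sends one to the positive side and $q$ to the negative side. Counting the galleries with a given image under $\rho$ gives the formula.
\end{proof}

\begin{lemma}\label{leadinglemma}
The matrix of $T(\varepsilon,\lambda,k)$ has leading term $t^kx^\lambda\sum_{\varepsilon'\in\mathfrak S_\lambda\varepsilon}\mathbf 1_{\varepsilon',\,\varepsilon'+\lambda+k}$. In particular, $h\mapsto\hat h$ is injective.
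\end{lemma}
\begin{proof}
Let $p'$ be the vertex of a chain occurring in $L(p,j)\cdot T(\varepsilon,\lambda,k)$. Then $\rho$ maps the segment $[p,p']$, parametrized by $[0,1]$, to a piecewise linear path with velocities in $W\lambda$. Since $\lambda$ is the largest element of $W\lambda$, we get $\rho(p')-p\le\lambda$, with equality only if the velocity is always $\lambda$. Suppose that equality holds. On the first piece, $\rho$ agrees with an element of $U$ that fixes $p$. This element fixes $p+\R_{\ge0}\lambda$, so the piece lies in $\Ap$. Repeating the argument for the later pieces gives $p'=p+\lambda$. Finally, $L(p+\lambda,j+k)$ does occur exactly when the parity of $L(p,j)$ lies in $\mathfrak S_\lambda\varepsilon$.
\end{proof}

From now on we identify $h$ with $\hat h$. For $i<n$, let $R_i$ be the $\EE\times\EE$ matrix whose nonzero entries are
\begin{equation}
\begin{aligned}
(R_i)_{\varepsilon,\varepsilon}&=qy_i^2-y_{i+1}^2&&\text{if }\varepsilon_i=\varepsilon_{i+1},\\
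(R_i)_{\varepsilon,\varepsilon}&=(q-1)y_iy_{i+1},\quad (R_i)_{\varepsilon,w_i\varepsilon}=q^{1/2}(y_i^2-y_{i+1}^2)&&\text{if }\varepsilon_i\ne\varepsilon_{i+1}.
\end{aligned}
\end{equation}
Let $R_n$ be the identity matrix.

\begin{lemma}\label{imagelemma}
Let $M$ be an $\EE\times\EE$ matrix over $\Z[x_1^{\pm1},\dots,x_n^{\pm1}]$. Then $t^kM\in\HH_k$ if and only if the following hold:
\begin{enumerate}
\item[(i)] each monomial $x^\mu$ in $M_{\varepsilon,\eta}$ satisfies $\mu\equiv\varepsilon+\eta+k\pmod 2$ and $\mu_1\le k$;
\item[(ii)] $R_iM=w_i(M)R_i$ for $1\le i\le n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h=t^kM\in\HH_k$. Then (i) follows from Lemma \ref{leadinglemma}. To prove (ii), give $t$ and the $x_s$ values in $\C^\times$. For a column vector $a\in\C^\EE$, let $\varphi$ be the $U$-invariant function on $\XX$ with value $x^pt^ja_\varepsilon$ at a chain $L(p,j)$ of parity $\varepsilon$. The function $L\mapsto\varphi(L\cdot h)$ corresponds to the vector $\hat ha$. Let $\alpha$ be the simple root of $w_i$, put $z=y^{\alpha^\vee}$, and assume that $|z|>1$. The intertwining integral $(J\varphi)(L)=\int_F\varphi(w_iu_\alpha(c)L)\,dc$ is $U$-invariant, and $J$ commutes with $h$. We evaluate it at $L(p,j)$, with $m=\alpha(p)$. If $2v(c)+m\ge0$, then $u_\alpha(c)$ fixes $L(p,j)$. Otherwise the identity
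$$
\begin{bmatrix}0&-1\\1&0\end{bmatrix}\begin{bmatrix}1&c\\0&1\end{bmatrix}
=\begin{bmatrix}c^{-1}&-1\\0&c\end{bmatrix}\begin{bmatrix}1&0\\c^{-1}&1\end{bmatrix}
$$
shows that $w_iu_\alpha(c)L(p,j)$ retracts to $L(p+2v(c)\alpha^\vee,j)$. Since $x^{\alpha^\vee}=q^{1/2}z$, the integral converges and equals
$$
w_i(x^p)\,t^j\Bigl(q^{\lfloor m/2\rfloor-m/2}a_{w_i\varepsilon}+(1-q^{-1})\sum_{r>m/2}z^{m-2r}a_\varepsilon\Bigr).
$$
After multiplication by $q(z^2-1)$, the expression in parentheses is $(qz^2-1)a_\varepsilon$ for even $m$, and $q^{1/2}(z^2-1)a_{w_i\varepsilon}+(q-1)za_\varepsilon$ for odd $m$. Thus $J$ acts on $a$ by a nonzero multiple of $R_i$, and (ii) follows.

Conversely, suppose that $M\ne0$ satisfies (i) and (ii), and let $x^\lambda C$ be its leading term. The leading coefficient of $R_i$ is invertible, so by (ii) the leading monomial of $w_i(M)$ is also $x^\lambda$. Hence $w_i\lambda\le\lambda$ for all $i$, and $\lambda$ is dominant. If $\lambda_i=\lambda_{i+1}$, then $C$ commutes with the leading coefficient of $R_i$, which gives $C_{w_i\varepsilon,w_i\eta}=C_{\varepsilon,\eta}$. By (i) and Lemma \ref{leadinglemma}, we can therefore cancel the leading term of $t^kM$ with an integral combination of the $T(\varepsilon,\lambda,k)$. There are finitely many dominant $\lambda\in\Z^n$ with $\lambda_1\le k$, so repeating this step shows that $t^kM\in\HH_k$.
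\end{proof}

Let $\tau_s=(y_s+y_s^{-1})^2$, and let $\sigma_m$ be the $m$-th elementary symmetric polynomial. Define the scalar matrices
\begin{equation}\label{Zdef}
Z_0=t\prod_{s=1}^n(x_s+q^{n+1-s}x_s^{-1}),\qquad
Z_j=q^{\binom{n+1}2-\binom{j+1}2}t^2\sigma_{n-j}(\tau_1,\dots,\tau_n)\quad(1\le j\le n).
\end{equation}
They are $W$-invariant, and they are integral because $q^{n+1-s}\tau_s=(x_s+q^{n+1-s}x_s^{-1})^2$. By Lemma \ref{imagelemma}, they are central elements of $\HH$, of degrees $1,2,\dots,2$. Their leading terms are $tx_1\cdots x_n$ and $t^2x_1^2\cdots x_{n-j}^2$. In particular, they are algebraically independent, also modulo every prime. We put $\ZZ=\Z[Z_0,\dots,Z_n]$.

For $\varepsilon,\eta\in\EE$, let $\delta=\varepsilon+\eta\bmod2$ and $\delta_0=0$. For $0\le s<n$ define
\begin{equation}\label{gaps}
d_s=\begin{cases}1&\text{if }\delta_s\ne\delta_{s+1},\\
2&\text{if }\delta_s=\delta_{s+1},\ s\ge1,\text{ and }\varepsilon_s<\varepsilon_{s+1},\\
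0&\text{otherwise.}\end{cases}
\end{equation}
Put $\lambda_s=d_s+\dots+d_{n-1}$ (so that $\lambda_n=0$) and $k=d_0+\dots+d_{n-1}$, and let
\begin{equation}
T_{\varepsilon\eta}=T(\varepsilon,\lambda,k).
\end{equation}
We note that $T_{\varepsilon^0\varepsilon^0}=1$. Let $D$ be the determinant of the square matrix, with rows and columns indexed by $\EE\times\EE$, whose row $\gamma$ lists the entries of $T_\gamma$.

\begin{theorem}\label{basisthm}
The center of $\HH$ is $\ZZ$, and the $\binom nb^2$ double cosets $T_{\varepsilon\eta}$ form a basis of $\HH$ over $\ZZ$. Their degrees are at most $4\min(b,n-b)$, and $D\ne0$.
\end{theorem}
\begin{proof}
Describe a pair $(\lambda,k)$ by its gaps $\lambda_s-\lambda_{s+1}$ for $0\le s\le n$, where $\lambda_0=k$ and $\lambda_{n+1}=0$. A triple $(\varepsilon,\lambda,k)$ is reduced with $\varepsilon+\lambda+k\equiv\eta$ if and only if the $s$-th gap lies in $d_s+2\Z_{\ge0}$ for $s<n$ and the $n$-th gap lies in $\Z_{\ge0}$. Multiplication by the leading term of $Z_0$ adds $1$ to the $n$-th gap. For $j\ge1$, multiplication by the leading term of $Z_j$ adds $2$ to the $(n-j)$-th gap. So the reduced triples $(\varepsilon,\lambda,k)$ correspond bijectively to the products $zT_{\varepsilon\eta}$, where $z$ is a monomial in the $Z_j$. By Lemma \ref{leadinglemma}, the leading term of such a product has the form
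\begin{equation}\label{triangular}
t^kx^\lambda\bigl(\mathbf 1_{\varepsilon,\eta}+\text{matrix units in rows }\varepsilon'<\varepsilon\bigr).
\end{equation}
Order the reduced triples of degree $k$ first by $\lambda$ and then by $\varepsilon$. Then the products $zT_{\varepsilon\eta}$ are related to the basis \eqref{cosets} by a unitriangular matrix. Hence the $T_{\varepsilon\eta}$ are a basis over $\ZZ$.

By \eqref{triangular}, the leading coefficients of the rows of $D$ also form a unitriangular matrix. Thus $D\ne0$, and the $T_{\varepsilon\eta}$ are a basis of the full matrix algebra over $\Q(t,x_1,\dots,x_n)$. A central element $\sum z_\gamma T_\gamma$ of $\HH$ is therefore a scalar matrix. This forces $z_\gamma=0$ for $\gamma\ne(\varepsilon^0,\varepsilon^0)$, so the element lies in $\ZZ$.

It remains to bound the degrees. Let $2r$ be the number of positions $s$ with $\delta_s=1$. Each $d_s$ with $\delta_s=1$ or $\delta_{s+1}=1$ is at most $\delta_s+\delta_{s+1}$, so these $d_s$ add up to at most $4r$. Any other nonzero $d_s$ has $\varepsilon_s=\eta_s=0$ and $\varepsilon_{s+1}=\eta_{s+1}=1$, and there are at most $\min(b,n-b)-r$ such $s$. Hence $k\le4r+2(\min(b,n-b)-r)\le4\min(b,n-b)$.
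\end{proof}

For $\alpha,\beta,\gamma\in\EE\times\EE$, let $D_{\alpha\beta}^\gamma$ be the determinant obtained from $D$ by replacing row $\gamma$ with the entries of the matrix product $T_\alpha T_\beta$. All the matrices involved are given by Lemma \ref{gallerylemma}.

\begin{theorem}\label{generalthm}
We have $D_{\alpha\beta}^\gamma/D=c_{\alpha\beta}^\gamma(q,Z_0,\dots,Z_n)$ for a polynomial $c_{\alpha\beta}^\gamma$ with integer coefficients that does not depend on $F$. The assignment $z_j\mapsto Z_j$, $u_\alpha\mapsto T_\alpha$ identifies $\HH$ with the quotient of the free $\Z$-algebra on $z_0,\dots,z_n$ and the $u_\alpha$ by the homogeneous relations
\begin{equation}
z_iz_j=z_jz_i,\qquad z_ju_\alpha=u_\alpha z_j,\qquad u_{\varepsilon^0\varepsilon^0}=1,\qquad
u_\alpha u_\beta=\sum_\gamma c_{\alpha\beta}^\gamma(q,z_0,\dots,z_n)\,u_\gamma.
\end{equation}
If $0<b<n$, then the generators have degree at most $4\min(b,n-b)$, and the relations have degree at most $8\min(b,n-b)$.
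\end{theorem}
\begin{proof}
By Theorem \ref{basisthm} and Cramer's rule, $D_{\alpha\beta}^\gamma/D$ is the coefficient in $\ZZ$ of $T_\gamma$ in $T_\alpha T_\beta$. We can also expand $T_\alpha T_\beta$ in the products $zT_\gamma$ by comparing the numbers $h(\varepsilon,\lambda)$ for reduced triples. By \eqref{triangular} this linear system is unitriangular. By Lemma \ref{gallerylemma} and \eqref{Zdef}, its entries are integral polynomials in $q$ that do not depend on $F$. This proves the first assertion. The ring defined by the relations is spanned by the products of a monomial in the $z_j$ with one $u_\alpha$, and these products map to a $\Z$-basis of $\HH$. So the map is an isomorphism. The degree bounds follow from Theorem \ref{basisthm}.
\end{proof}

\section{Explicit relations for \texorpdfstring{$b=1$}{b=1}}

In this section $b=1$ and $n\ge2$. We construct elements $X$, $A_i$, and $B_i$ of degrees $1$ and $2$ from two polynomials with central coefficients. We then derive relations among them, and prove that these relations present $\HH$. We identify $\EE$ with $\{1,\dots,n\}$ by the position of the entry $1$. By \eqref{gaps}, the degrees of the $T_{rs}$ are as follows:
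\begin{equation}\label{degreetable}
\begin{array}{ccl}
\toprule
\text{degree}&\text{number}&(r,s)\\
\midrule
0&1&(1,1)\\
1&1&(n-1,n)\\
2&2n-3&r=s>1,\ \text{or }r+1=s<n\\
3&2n-3&s<r=n,\ \text{or }r+1<s=n\\
4&(n-2)^2&\text{all others}\\
\bottomrule
\end{array}
\end{equation}

Let $\xi$ be an indeterminate, and define $f,g\in(\Q\otimes\ZZ)[\xi]$ by
\begin{equation}\label{fgdef}
\begin{bmatrix}f\\g\end{bmatrix}=\Bigl(Z_0^2+\sum_{j=1}^nq^{\binom{j+1}2}Z_j\mathsf M^j\Bigr)\begin{bmatrix}1\\0\end{bmatrix},
\qquad
\mathsf M=\begin{bmatrix}\xi&(q-1)^2\\ \xi/q&(\xi+(q-1)^2)/q\end{bmatrix}.
\end{equation}
We write
\begin{equation}
f=\sum_{j=0}^nq^{\binom{j+1}2}f_j\xi^j,\qquad g=\sum_{j=0}^nq^{\binom j2}g_j\xi^j.
\end{equation}
Here and below, a coefficient with an index outside the stated range is zero. Let $(j)_q=1+q+\dots+q^{j-1}$.

\begin{lemma}\label{fglemma}
We have $f_0=Z_0^2$, $g_0=0$, and $f_1=g_1$. For $1\le j\le n$, both $f_j-Z_j$ and $g_j-(j)_qZ_j$ are $\Z$-linear combinations of $Z_{j+1},\dots,Z_n$.
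\end{lemma}
\begin{proof}
Let $j\ge1$. The entries of the first column of $\mathsf M^j$ lie in $q^{-j}\xi\Z[\xi]$, and their highest terms are $\xi^j$ and $q^{-j}(j)_q\xi^j$. Since $\binom{j+1}2-j=\binom j2$, this gives everything except $f_1=g_1$. For that, note that $(1,-q)\mathsf M=(0,-\xi)$, so that $f-qg\equiv Z_0^2\pmod{\xi^2}$.
\end{proof}

By \eqref{Zdef} we have $(f,g)=q^{\binom{n+1}2}t^2(P,Q)$, where $(P,Q)$ is the first column of $\prod_s(\tau_s+\mathsf M)$. We will argue by induction on $n$, beginning with $n=0$, where $P=1$ and $Q=0$. A prime indicates the same object in genus $n-1$, in the variables $y_2,\dots,y_n$. Put
$$
l=\xi+(y_1+y_1^{-1})(qy_1+y_1^{-1}),\qquad \psi=(y_1+y_1^{-1})P'-(q-1)y_1^{-1}Q'.
$$
The recursion for $(P,Q)$ can then be written as
\begin{equation}\label{PQrec}
P=lP'-(q-1)y_1\psi,\qquad qQ-P=lQ'-(y_1+y_1^{-1})\psi.
\end{equation}
Define a column $\phi$ of $n$ polynomials in $\xi$ of degree less than $n$, and columns $\phi_0,\dots,\phi_{n-1}$, by
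\begin{equation}\label{phidef}
\phi=\begin{bmatrix}\psi\\q^{-1/2}\,l\,\phi'\end{bmatrix},\qquad
q^{n^2/2}\phi=\sum_{j=0}^{n-1}q^{\binom{j+1}2}\phi_j\xi^j.
\end{equation}

\begin{lemma}\label{philemma}
The matrix $\Phi=[\phi_0\ \cdots\ \phi_{n-1}]$ has entries in $\Z[x_1^{\pm1},\dots,x_n^{\pm1}]$, and $\det\Phi$ has leading coefficient $\pm1$. Moreover, $w_n(\phi)=\phi$, and $R_i\phi=(qy_i^2-y_{i+1}^2)\,w_i(\phi)$ for $i<n$.
\end{lemma}
\begin{proof}
Set $t=1$. The first entry of $q^{n^2/2}\phi$, and the column of its remaining entries, are
$$
(x_1+q^nx_1^{-1})f'-(q-1)q^nx_1^{-1}g'\qquad\text{and}\qquad
\bigl(q^{n-1}(\xi+q+1)+x_1^2+q^{2n-1}x_1^{-2}\bigr)\,q^{(n-1)^2/2}\phi'.
$$
By Lemma \ref{fglemma} and induction, their coefficients of $\xi^j$ are divisible by $q^{\binom{j+1}2}$ for $j\le n-1$. The coefficient of the highest power of $x_1$ is $(f'_0,\dots,f'_{n-2},1)$ in the first row of $\Phi$, and $[\Phi'\ 0]$ in the other rows. So the corresponding coefficient of $\det\Phi$ is $\pm\det\Phi'$.

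If $n=1$, then $\phi=y_1+y_1^{-1}$ is invariant. For $n\ge2$, the equations with $i\ge2$ follow by induction, because $P'$ and $Q'$ are invariant under $w_2,\dots,w_n$. Let $i=1$. The entries of $\phi$ after the second are symmetric in $y_1$ and $y_2$. Put $\kappa=\xi+q+1$ and $\tilde P=P-(q-1)Q$. Then $\psi=y_1P'+y_1^{-1}\tilde P'$, and
$$
P'=(\kappa+y_2^2+y_2^{-2})P''+(1-q)\tilde P'',\qquad
\tilde P'=(1-q^{-1})P''+(q^{-1}\kappa+y_2^2+y_2^{-2})\tilde P''.
$$
Substitution shows that the first two entries of $\phi$ are
\begin{align*}
&\bigl((\kappa+y_1^{-2}+y_2^{-2})P''+(y_1^{-2}y_2^{-2}-q)\tilde P''\bigr)\begin{bmatrix}y_1\\q^{-1/2}y_2\end{bmatrix}\\
&\qquad+\bigl((y_1^2y_2^2-q^{-1})P''+(q^{-1}\kappa+y_1^2+y_2^2)\tilde P''\bigr)\begin{bmatrix}y_1^{-1}\\q^{1/2}y_2^{-1}\end{bmatrix}.
\end{align*}
Both coefficients are symmetric in $y_1$ and $y_2$. Each of the two columns satisfies the required equation for the upper left $2\times2$ block of $R_1$.
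\end{proof}

For polynomials $a$ and $c$, one of which may have vector or matrix coefficients, define the Bezoutian
$$
[a,c]=\frac{a(\xi)c(\zeta)-a(\zeta)c(\xi)}{\xi-\zeta}.
$$
It is symmetric in $\xi$ and $\zeta$. If $a=\sum a_i\xi^i$, $c=\sum c_i\xi^i$, and $i\ge j$, then its coefficient of $\xi^i\zeta^j$ is
\begin{equation}\label{bezcoeff}
\sum_{r\ge0}(a_{i+1+r}c_{j-r}-a_{j-r}c_{i+1+r}).
\end{equation}
Let $S\in\R P+\R Q$. Since $\det\Phi\ne0$, there are a unique matrix $\Gamma_S(\xi)$ and a unique row $\Omega(\xi)$ over $\R(y_1,\dots,y_n)[\xi]$ such that
\begin{equation}\label{Gammadef}
\Gamma_S(\xi)\phi(\zeta)=[S,\phi],\qquad\Omega(\xi)\phi(\zeta)=[Q,P].
\end{equation}
We define $A_i$, $B_i$, and $X$ by
\begin{equation}\label{ABdef}
\begin{gathered}
A=q^{\binom{n+1}2}t^2\Gamma_P=\sum_{i=0}^{n-1}q^{\binom{i+2}2}A_i\xi^i,\qquad
B=q^{\binom{n+1}2}t^2\Gamma_Q=\sum_{i=0}^{n-1}q^{\binom{i+1}2}B_i\xi^i,\\
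X=(B_0-A_0)/Z_0.
\end{gathered}
\end{equation}
Then $A_{n-1}=f_n$ and $B_{n-1}=g_n$. When comparing coefficients we use
\begin{equation}\label{binomeq}
\tbinom{a+r}2+\tbinom{c-r}2=\tbinom a2+\tbinom c2+r(a-c+r).
\end{equation}
For instance, with $a=\max(i,j)$ and $c=\min(i,j)$, equations \eqref{bezcoeff} and \eqref{Gammadef} give
\begin{align}
A_i\phi_j&=q^{a-i}\sum_{r\ge0}q^{r(a-c+r+1)}(f_{a+1+r}\phi_{c-r}-f_{c-r}\phi_{a+1+r}),\label{Aaction}\\
B_i\phi_j&=\sum_{r\ge0}\bigl(q^{r(a-c+r)}g_{a+1+r}\phi_{c-r}-q^{(r+1)(a-c+r+1)}g_{c-r}\phi_{a+1+r}\bigr).\label{Baction}
\end{align}

\begin{lemma}\label{memberlemma}
We have $A_i,B_i\in\HH_2$ for $0\le i\le n-1$, and $X\in\HH_1$.
\end{lemma}
\begin{proof}
By \eqref{PQrec} we can write $S=lS_1-c\psi$, with $S_1\in\R P'+\R Q'$ and $c\in\R y_1+\R y_1^{-1}$. Also, $[S_1,\psi]=e[Q',P']$ with $e\in\R y_1+\R y_1^{-1}$. The rules $[la_1,a_2]=a_1(\xi)a_2(\zeta)+l(\zeta)[a_1,a_2]$ and $[la_1,la_2]=l(\xi)l(\zeta)[a_1,a_2]$ give
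\begin{align*}
[S,\psi]&=S_1(\xi)\psi(\zeta)+e\,l(\zeta)[Q',P'],\\
[S,l\phi']&=c\,\phi'(\xi)\psi(\zeta)+l(\zeta)\bigl(l(\xi)[S_1,\phi']-c[\psi,\phi']\bigr).
\end{align*}
Extending $\Gamma'$ linearly over $\R[y_1^{\pm1}]$, we obtain
\begin{equation}\label{Gammarec}
\Gamma_S=\begin{bmatrix}S_1&q^{1/2}e\,\Omega'\\q^{-1/2}c\,\phi'&l\,\Gamma'_{S_1}-c\,\Gamma'_\psi\end{bmatrix}.
\end{equation}
The same rules express $[Q,P]$ as a combination of $\psi(\zeta)$ and $l(\zeta)[Q',P']$ over $\R[y_1^{\pm1},\dots,y_n^{\pm1},\xi]$. By induction, the entries of $\Omega$ and $\Gamma_S$ lie in this ring. By \eqref{Gammarec}, $\Gamma_S$ has degree at most $2$ in $y_1$.

We check the other conditions of Lemma \ref{imagelemma} for $A_i$ and $B_i$. By \eqref{Aaction} and \eqref{Baction}, their products with $\det\Phi$ have integer coefficients. Since $\det\Phi$ has leading coefficient $\pm1$, the matrices $A_i$ and $B_i$ have integer coefficients. The substitution $y_s\mapsto-y_s$ fixes $S$ and changes only the sign of the $s$-th entry of $\phi$; this gives the congruence in (i). Condition (ii) follows by applying the generators of $W$ to \eqref{Gammadef} and using Lemma \ref{philemma}.

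Finally, $B_0-A_0$ is a constant multiple of $t^2\Gamma_S(0)$ with $S=qQ-P$. For this $S$ we have $S_1=Q'$ and $c=e=y_1+y_1^{-1}$. Since $Q'(0)=0$, \eqref{Gammarec} shows that $\Gamma_S(0)$ is divisible by $y_1+y_1^{-1}$. Now $\det R_i$ is a product of factors $qy_i^2-y_{i+1}^2$ and $qy_{i+1}^2-y_i^2$. Hence, by (ii), divisibility by $y_i+y_i^{-1}$ implies divisibility by $y_{i+1}+y_{i+1}^{-1}$. So the entries of $X$ are Laurent polynomials. Their coefficients are integers because $Z_0$ has leading coefficient $1$. Conditions (i) and (ii) for $X$, with $k=1$, follow from those for $B_0-A_0$.
\end{proof}

To state the relations, let $0\le j\le i\le n-2$ and $d=i-j$. Define
\begin{gather*}
\bar A_i=A_i-f_{i+1},\qquad\bar B_i=B_i-g_{i+1},\qquad N_i=X\bar A_i+Z_0(B_{i+1}-q^{i+1}A_{i+1}),\\
E^A_{ij}=\sum_{r\ge1}q^{(r-1)(d+r+1)}(f_{i+1+r}A_{j-r}-f_{j+1-r}A_{i+r}),\\
E^B_{ij}=\sum_{r\ge1}q^{(r-1)(d+r+1)}(g_{i+1+r}B_{j-r}-g_{j+1-r}B_{i+r}),\\
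C_{ij}=-A_iB_j+\sum_{r\ge1}q^{(r-1)(d+r)}\bigl(f_{i+r}B_{j+1-r}-f_{j+1-r}B_{i+r}+g_{i+1+r}A_{j-r}-q^{d+2r}g_{j+1-r}A_{i+r}\bigr).
\end{gather*}
The \emph{reverse} of a relation is obtained by expanding these abbreviations and reversing the order of every product.

\begin{lemma}\label{relationslemma}
The following relations and their reverses hold in $\HH$ for $0\le j\le i\le n-2$:
\begin{align}
B_0-A_0&=Z_0X,\tag{R1}\\
B_1-qA_1&=X^2,\tag{R2}\\
A_0X+X\bar A_0&=Z_0(qA_1-X^2),\tag{R3}\\
\bar A_iA_j&=q^{i-j+1}E^A_{ij},\tag{R4}\\
\bar B_iB_j&=q^{i-j+1}E^B_{ij},\tag{R5}\\
\bar B_iA_j&=q^{i-j}C_{ij},\tag{R6}\\
X\bar B_i&=q^iN_i,\tag{R7}\\
N_iX&=q^{i+1}B_0A_{i+1}-B_{i+1}A_0,\tag{R8}\\
\bar A_iN_j&=q^{i-j+1}Z_0A_{i+1}\bar B_j,\tag{R9}\\
XC_{ij}&=q^jN_iA_j,\tag{R10}\\
C_{ij}\bar A_k&=q^{k-i+1}\bar B_iE^A_{kj}\qquad(i\le k\le n-2),\tag{R11}\\
B_kC_{ij}&=q^{j-k+1}E^B_{ik}A_j\qquad(0\le k\le j).\tag{R12}
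\end{align}
\end{lemma}
\begin{proof}
Let $S$ be $P$, $Q$, or $P+Q$; each has degree $n$. The entries of $\phi(\zeta)$ are a basis for the polynomials modulo $S(\zeta)$. So there is a matrix $\theta$ with $\theta\phi(\zeta)\equiv\zeta\phi(\zeta)\pmod{S(\zeta)}$, and \eqref{Gammadef} gives $\Gamma_S(\xi)=S(\xi)(\xi-\theta)^{-1}$. The resolvent identity now reads $\Gamma_S(\xi)\Gamma_S(\zeta)=[S,\Gamma_S]$. As $\Gamma_S$ is linear in $S$, we obtain
\begin{equation}\label{generating}
A(\xi)A(\zeta)=[f,A],\qquad B(\xi)B(\zeta)=[g,B],\qquad A(\xi)B(\zeta)+B(\xi)A(\zeta)=[f,B]+[g,A].
\end{equation}
Take the coefficients of $\xi^i\zeta^j$, and divide by the power of $q$ that multiplies $A_iA_j$, $B_iB_j$, and $B_iA_j$, respectively. By \eqref{bezcoeff} and \eqref{binomeq}, the results are (R4), (R5), and (R6). The coefficients of $\xi^j\zeta^i$ give their reverses. Relation (R1) is the definition of $X$.

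We deduce the other relations from these four and their reverses by cancelling $q$ and $Z_0$, which are not zero-divisors. Their reverses then follow by symmetry. For $j=0$, Lemma \ref{fglemma} turns (R4)--(R6) and their reverses into
$$
A_0\bar A_i=\bar A_iA_0=-q^{i+1}Z_0^2A_{i+1},\qquad B_0\bar B_i=\bar B_iB_0=0,\qquad
A_0\bar B_i=-q^i(B_0\bar A_i+Z_0^2B_{i+1}).
$$
Together with (R1), this gives
\begin{equation}\label{Neq}
Z_0N_i=B_0\bar A_i+Z_0^2B_{i+1}=-q^{-i}A_0\bar B_i=q^{-i}Z_0X\bar B_i,
\end{equation}
which proves (R7). Since $f_1=g_1$, we have $\bar B_0=\bar A_0+Z_0X$. Hence (R7) with $i=0$ gives (R2), and expanding $0=B_0\bar B_0=(A_0+Z_0X)(\bar A_0+Z_0X)$ gives (R3). By \eqref{Neq} we have $N_iB_0=0$. Therefore
$$
Z_0^2N_iX=-Z_0N_iA_0=-(B_0\bar A_i+Z_0^2B_{i+1})A_0,\qquad q^jZ_0\bar A_iN_j=-\bar A_iA_0\bar B_j.
$$
Substituting the value of $\bar A_iA_0$ gives (R8) and (R9). Finally, multiply (R6) on the left by $X$, on the right by $\bar A_k$, and on the left by $B_k$. Applying (R7), the reverse of (R4), and the reverse of (R5), respectively, gives (R10), (R11), and (R12).
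\end{proof}

Let $\mathcal F$ be the free $\ZZ$-algebra on non-commuting symbols $X$, of degree $1$, and $A_0,\dots,A_{n-2},B_0,\dots,B_{n-2}$, of degree $2$. In $\mathcal F$ we set $A_{n-1}=f_n$ and $B_{n-1}=g_n$. Let $I$ be the two-sided ideal defined by (R1)--(R12) and their reverses; it is homogeneous. Let $\mathcal B$ be the following set of $n^2$ monomials:
\begin{equation}\label{Btable}
\begin{array}{cl}
\toprule
\text{degree}&\text{elements of }\mathcal B\quad(\text{all indices at most }n-2)\\
\midrule
0&1\\
1&X\\
2&A_i\ (i\ge0),\quad B_i\ (i\ge1)\\
3&XA_i\ (i\ge0),\quad A_iX\ (i\ge1)\\
4&A_iB_j\ (i\ge j\ge1),\quad B_jA_i\ (i>j\ge1)\\
\bottomrule
\end{array}
\end{equation}

\begin{lemma}\label{spanlemma}
The set $\mathcal B$ spans $\mathcal F/I$ over $\ZZ$.
\end{lemma}
\begin{proof}
By induction on the degree, it suffices to prove that $\mathcal B$ spans over $\Z$ after setting $Z_0=\dots=Z_n=0$. In that quotient all the $f_j$ and $g_j$ vanish, and (R1)--(R7) become
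\begin{equation}\label{short}
\begin{gathered}
B_0=A_0,\qquad X^2=B_1-qA_1,\qquad A_0X=-XA_0,\\
A_iA_j=B_iB_j=0,\qquad B_iA_j=-q^{i-j}A_iB_j,\qquad XB_i=q^iXA_i
\end{gathered}
\end{equation}
for $j\le i$. The reverses of these equations also hold. They reduce every word of length at most two to the span of $\mathcal B$. The remaining relations then become
$$
XA_iX=0,\quad A_iXA_j=0,\quad XA_iB_j=0,\quad A_iB_jA_k=0\ \ (k\ge i),\quad B_kA_iB_j=0\ \ (k\le j)
$$
for $j\le i$, again together with their reverses.

A word containing $X^2$ can be shortened. So it is enough to show that every word of length three not containing $X^2$ is zero. If such a word contains $X$, use \eqref{short} to replace each $B$ adjacent to an $X$ by an $A$. Up to reversal, the only word not yet seen to vanish is $XA_iB_j$ with $j>i$. This is a multiple of $XB_iA_j$, and hence of $XA_iA_j=0$. If the word does not contain $X$, the only cases left are $A_iB_jA_k$ with $j>\min(i,k)$, and $B_kA_iB_j$ with $i<\max(j,k)$. In both cases \eqref{short} rewrites the word as a multiple of a word with two adjacent $A$'s or two adjacent $B$'s, which is zero.
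\end{proof}

\begin{theorem}\label{closedthm}
Let $n\ge2$ and $b=1$. The natural map $\mathcal F/I\to\HH$ is an isomorphism, and $\mathcal B$ is a basis of $\HH$ over $\ZZ$. Thus $\HH$ is the $\Z$-algebra generated by central elements $Z_0,\dots,Z_n$ and by $X,A_0,\dots,A_{n-2},B_0,\dots,B_{n-2}$, subject to \textup{(R1)--(R12)} and their reverses.
\end{theorem}
\begin{proof}
The map exists by Lemmas \ref{memberlemma} and \ref{relationslemma}. Let $\mathcal M$ be the free graded $\ZZ$-module on $\mathcal B$. By Lemma \ref{spanlemma}, it suffices to prove that $\mathcal M\to\HH$ is bijective. By Theorem \ref{basisthm}, \eqref{degreetable}, and \eqref{Btable}, both sides are free abelian groups of the same finite rank in each degree. So it suffices to prove injectivity modulo each prime $\ell$.

Let $\mathbb K=\mathbb F_\ell(t,x_1,\dots,x_n)$. As $\ZZ/\ell\ZZ$ embeds in $\mathbb K$, we need only show that the $n^2$ matrices in $\mathcal B$ span $\mathrm M(n,\mathbb K)$. By Lemma \ref{spanlemma}, their span $\mathcal S$ is an algebra containing all the $A_i$ and $B_i$. By Lemma \ref{philemma}, the $\phi_j$ are a basis of $\mathbb K^n$. Let $\omega$ be the row with $\omega\phi_j=g_{j+1}$. By \eqref{Aaction} and \eqref{Baction},
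$$
B_0=\phi_0\,\omega,\qquad\bar A_i\phi_0=-Z_0^2\phi_{i+1}.
$$
Hence $\mathcal S$ contains $\phi_j\,\omega A_i$ for $0\le i,j\le n-1$. It remains to prove that the rows $\omega A_i$ are linearly independent, that is, that $\det(\omega A_i\phi_j)\ne0$ in $\mathbb K$.

With $a=\max(i,j)$ and $c=\min(i,j)$, \eqref{Aaction} gives
$$
\omega A_i\phi_j=q^{j-c}\sum_{r\ge0}q^{r(a-c+r+1)}(f_{a+1+r}\,g_{c+1-r}-f_{c-r}\,g_{a+2+r}).
$$
Put $m_j=t^2x_1^2\cdots x_{n-j}^2$. By Lemma \ref{fglemma}, we have $f_j=m_j$ and $g_j=(j)_qm_j$ up to smaller monomials. For a fixed sum $u+u'$, the monomial $m_um_{u'}$ decreases strictly as $|u-u'|$ increases. Therefore
$$
\omega A_i\phi_j=q^{j-c}(c+1)_q\,m_{i+1}m_{j+1}+\text{smaller monomials}.
$$
In the integer matrix with entries $q^{j-c}(c+1)_q$, subtract from each row the preceding one. Since $(i+1)_q-q(i)_q=1$, the result is upper unitriangular. So $\det(\omega A_i\phi_j)$ has leading coefficient $1$, and it is nonzero in $\mathbb K$.
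\end{proof}

We add three remarks. First, (R1) eliminates $B_0$, and (R2) eliminates $B_1$, or $Z_2$ if $n=2$. This leaves two generators of degree $1$ and $3n-4$ generators of degree $2$. They form a minimal set, because the other relations have degree at least $3$.

Second, let $n=2$, and let $V$, $T(0,0,1)$, $Y_1$, and $Y_2$ be the four generators of \cite{JPR1}, in the notation used there. Comparing \eqref{Gammarec} with Lemma \ref{gallerylemma} gives
\begin{gather*}
X=V,\qquad Z_0=T(0,0,1)-(q^2-1)V,\qquad A_0=Y_2+(q^2+q)V^2,\\
f_1=Y_1+Y_2-(q-1)VT(0,0,1)+(q+1)(q^2+1)V^2.
\end{gather*}
For example, the relation $B_0\bar B_0=0$ becomes
$$
\bigl(Y_2+(1+q)V^2+VT(0,0,1)\bigr)\bigl(Y_1+(q^2+q^3)V^2-qVT(0,0,1)\bigr)=0.
$$
This is the zero-divisor identity of \cite{JPR1}, with $Y_1$ and $Y_2$ interchanged.

Third, by \eqref{Aaction}, \eqref{Baction}, and Lemma \ref{fglemma}, the generators preserve the free $\ZZ$-module with basis $\phi_0/Z_0,\phi_1,\dots,\phi_{n-1}$. So $\HH$ embeds in $\mathrm M(n,\ZZ)$. For $n=2$, such an embedding was obtained in \cite{JPR2} after inverting $2$.

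\section{The degrees of the generators}

We return to general $b$, and show that the bound on the degrees in Theorem \ref{generalthm} cannot be replaced by a constant. Let $a=n-b$ and $k\ge1$, and put $m=\lfloor k/2\rfloor$ and $m'=k-1-m$. We claim that
\begin{equation}\label{rank}
\mathrm{rank}_\Z(\HH_k)=\sum_{r=0}^{\min(a,b)}\binom{a-r+m}m\binom{b-r+m}m\binom{r+m'}{m'}^2.
\end{equation}
Indeed, a double coset \eqref{cosets} is a multiset of $n$ pairs $(\varepsilon_s,\lambda_s)$. With $\eta=\varepsilon+\lambda+k$, the pair $(\varepsilon_s,\eta_s)$ takes the values $(0,0)$, $(1,1)$, $(0,1)$, $(1,0)$ with multiplicities $a-r$, $b-r$, $r$, $r$ for some $r$. There are $m+1$ possible values of $\lambda_s$ in the first two cases, and $m'+1$ in the last two.

\begin{theorem}\label{unboundedthm}
For each $k\ge1$ there is an integer $b_k$, independent of $n$ and $F$, with the following property. If $\min(b,n-b)\ge b_k$, then every homogeneous generating set of $\HH$, or of $\Q\otimes\HH$, contains at least $\frac12\mathrm{rank}_\Z(\HH_k)$ elements of degree $k$.
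\end{theorem}
\begin{proof}
We may assume that $2\le b\le a$. Let $h_k$ be the number in \eqref{rank}. It lies between two positive multiples of $(a/b)^{\lfloor k/2\rfloor}b^{2k-1}$, with constants depending only on $k$; for the lower bound, keep the terms with $b/4\le r\le3b/4$. Products of generators of degree less than $k$ span a subspace of $\Q\otimes\HH_k$ of dimension at most $\sum_{0<i<k}h_ih_{k-i}$. Since $\lfloor i/2\rfloor+\lfloor(k-i)/2\rfloor\le\lfloor k/2\rfloor$, this sum is $O_k(h_k/b)$.
\end{proof}

For example, if $n=32$ and $b=16$, then $h_1=17$, $h_2=1785$, and $h_3=62985>2h_1h_2$. So this algebra is not generated in degrees $1$ and $2$. Theorem \ref{unboundedthm} also shows that for $b=\lfloor n/2\rfloor$ the least number of homogeneous generators grows faster than any power of $n$.

The restriction to level $\p$ is also needed if a presentation is to be uniform in $q$. In $\GSp(4,F)$, the paramodular group of level $\p^2$ is conjugate to the stabilizer of $\OF e_1\oplus\p e_2\oplus\OF e_3\oplus\p e_4$. For $g\in\GSp(4,\OF)$, the element $\varpi g$ maps this lattice and its dual into themselves, and so defines a double coset of degree $2$. The residue class of $(g_{11}g_{33}-g_{13}g_{31})/\nu(g)$ is an invariant of the double coset, and it takes all $q$ values. Hence the number of homogeneous generators is unbounded as $q$ grows. We do not treat higher levels here.

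\section{Rationality}

In this section $n$ and $b$ are again arbitrary. We show that the sequence $T(q^k)$ satisfies a linear recurrence with central coefficients. Define the spin polynomial
\begin{equation}
\Pi=\sum_{j=0}^{2^n}\Pi_j=\prod_{J\subset\{1,\dots,n\}}\Bigl(1-t\prod_{s\notin J}x_s\prod_{s\in J}q^{n+1-s}x_s^{-1}\Bigr),
\end{equation}
where $\Pi_j$ is the part of degree $j$ in $t$. By Lemma \ref{imagelemma}, $\Pi_j$ is a central element of $\HH_j$. Let $\Lambda=Fe_1\oplus\dots\oplus Fe_n$.

\begin{lemma}\label{lagrangianlemma}
Let $L\in\XX$, and write $L\cdot\Pi=\sum c(L'')L''$. Then $\sum c(L'')\,(L''\cap\Lambda)=0$ in the free abelian group on the lattice chains in $\Lambda$.
\end{lemma}
\begin{proof}
Call this sum $\Sigma$. The element $\diag(1_n,\varpi1_n)$ acts trivially on $\Lambda$, and it sends $L(p,j)$ to $L(p+1,j+1)$. Since $1-tx_1\cdots x_n$ divides $\Pi$, the coefficients of $\Sigma$ add up to zero on each $U$-orbit. The same holds with $L$ replaced by any translate under $\GL(\Lambda)\subset G$. So they add up to zero on each orbit of each maximal unipotent subgroup of $\GL(\Lambda)$.

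Suppose that $\Sigma\ne0$, and regard the chains as points of the extended building of $\GL(\Lambda)$. Fix a point $o$, and choose $Y$ in the support of $\Sigma$ as far from $o$ as possible. Choose an apartment containing $o$ and $Y$, and a maximal unipotent subgroup $U'$ attached to it for which $Y-o$ is dominant. Suppose that $Y'\in U'Y$ is in the support. The retraction along $U'$ maps $[o,Y']$ to a path from $o$ to $Y$ that is no longer than $[o,Y]$, and hence to $[o,Y]$ itself. As in the proof of Lemma \ref{leadinglemma}, this forces $Y'=Y$. The coefficients on $U'Y$ therefore have a nonzero sum, a contradiction.
\end{proof}

\begin{theorem}\label{rationalthm}
Let $z$ be a central indeterminate. In $\HH[[z]]$, the product
$$
\Bigl(\sum_{j=0}^{2^n}\Pi_jz^j\Bigr)\Bigl(\sum_{k=0}^\infty T(q^k)z^k\Bigr)
$$
is a polynomial of degree less than $2^{n+1}$.
\end{theorem}
\begin{proof}
Let $k\ge2^{n+1}$. Represent a double coset of degree $k$ by $L=L(p,0)$ and $L'=L(p+\lambda,k)$, with $\lambda$ dominant. In the notation of Lemma \ref{lagrangianlemma}, its coefficient in $\sum_j\Pi_jT(q^{k-j})$ is the sum of the $c(L'')$ over all $L''\supset L'$. Suppose that $c(L'')\ne0$. The pair $(L,L'')$ has degree at most $2^n$, so \eqref{chain} gives $L''_i\supset L_{i+2^{n+1}}\supset L_{i+k}$ for all $i$. Since all $\lambda_s\ge0$, \eqref{chain} also gives $L'_i\subset(L'_i\cap\Lambda)+L_{i+k}$. Hence $L''\supset L'$ if and only if $L''\cap\Lambda\supset L'\cap\Lambda$. The coefficient is therefore zero by Lemma \ref{lagrangianlemma}.
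\end{proof}

\end{document}
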